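\documentclass[10pt,oneside]{amsart}

\usepackage{amssymb,amsmath,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\arcosh}{arcosh}
\DeclareMathOperator{\arsinh}{arsinh}

\numberwithin{equation}{section}

\begin{document}

\title[The Poincar\'e constant and sharp transportation inequalities]{The Poincar\'e constant and sharp quadratic transportation inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Liu proved that the Poincar\'e inequality with constant $C_P$ implies $W_2^2(f\mu,\mu)\le 2C_P\sqrt{\Ent_\mu(f)\Var_\mu(f)}\le 2C_P\Var_\mu(f)$. We sharpen this to
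\[ W_2^2(f\mu,\mu)\le C_P\,(2\Ent_\mu(f))^{3/4}\,\Var_\mu(f)^{1/4}, \]
where the constant is optimal for every $\mu$, and no other pair of exponents has this property. The same holds for $W_2^2(f\mu,\mu)\le 4C_P(\|f\|_{5/4}^2-1)$ and the exponent $5/4$.

We then study the least universal $K_*$ such that $W_2^2(f\mu,\mu)\le K_*C_P\Var_\mu(f)$. By a localization theorem for the Poincar\'e inequality, which needs no curvature assumption, we show that $K_*$ equals the corresponding constant of the real line. We also prove $1.358<K_*<1.559$, so $K_*$ is neither $1$ nor $2$.
\end{abstract}

\maketitle

\allowdisplaybreaks

\section{Introduction}\label{Intro}

This paper is concerned with the best constants in the quadratic transportation inequalities that follow from the Poincar\'e inequality (PI for short). We keep the framework of Liu \cite{Liu}. Thus $E$ is a connected complete Riemannian manifold of finite dimension with geodesic distance $d$, and $\mu(\dd x)=e^{-V(x)}\dd x$ is a probability measure with $V\in C^1(E)$. Write $\mu(h)=\int h\,\dd\mu$. A \emph{density} is a function $f\ge0$ with $\mu(f)=1$, and
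\[ \Ent_\mu(f)=\mu(f\log f),\qquad \Var_\mu(h)=\mu(h^2)-\mu(h)^2,\qquad \|f\|_p=\mu(f^p)^{1/p}. \]
The quadratic Wasserstein distance is given by $W_2^2(\nu,\mu)=\inf_\pi\int d^2\,\dd\pi$, where $\pi$ runs over the couplings of $\nu$ and $\mu$. We say that PI holds with constant $C$ if
\[ \Var_\mu(h)\le C\mu(|\nabla h|^2) \]
for all bounded Lipschitz $h$, and $C_P=C_P(\mu)$ denotes the least such $C$. We also need arbitrary probability measures $m$ on $\R$, possibly with atoms. For these, $C_P(m)$ is defined by testing $C^1$ functions with bounded derivative. General references are \cite{BGL,Villani}.

Let $C_V$ be the best constant in the transportation-variance inequality ($\mathrm{W}_2\mathrm{V}$ for short)
\[ W_2^2(f\mu,\mu)\le C_V\Var_\mu(f). \]
Jourdain \cite{Jourdain} showed that $C_P\le C_V$, and that $C_V\le32C_P$ on the line. After the work of Ding \cite{Ding} on R\'enyi-Tsallis divergences, Ledoux \cite{Ledoux} obtained $C_V\le4C_P$ in any dimension. The best bounds known to us are those of Liu \cite[Theorem 1.1]{Liu}, namely
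\begin{align}
W_2^2(f\mu,\mu)&\le 2C_P\sqrt{\Ent_\mu(f)\Var_\mu(f)},\label{Liu1}\\
W_2^2(f\mu,\mu)&\le 2C_P\inf_{p\ge1}\big\{p^2\Var_\mu(f)^{1/p}\big\}.\label{Liu2}
\end{align}
The other three inequalities of that theorem, including $C_V\le2C_P$, follow from \eqref{Liu2} and PI. Linearizing \eqref{Liu1} returns PI only with constant $\sqrt2\,C_P$. This leaves two questions. Is there an inequality of this kind which loses nothing in the constant? And what is the best comparison between $C_V$ and $C_P$? Our first theorem answers the first question.

\begin{theorem}\label{Thm1}
If PI holds with constant $C$, then for every density $f$:
\begin{enumerate}
\item $W_2^2(f\mu,\mu)\le C\,(2\Ent_\mu(f))^{3/4}\,\Var_\mu(f)^{1/4}$.
\item $W_2^2(f\mu,\mu)\le \frac85C\arcosh^2\big(\mu(f^{5/4})^2\big)$.
\item $W_2^2(f\mu,\mu)\le 4C\big(\|f\|_{5/4}^2-1\big)$.
\end{enumerate}
Conversely, each of them implies PI with the same constant $C$. Hence, for every $\mu$, the best $C$ in each of the three inequalities is exactly $C_P(\mu)$.
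\end{theorem}

\begin{remark}
Since $\Ent_\mu(f)\le\Var_\mu(f)$ and $2^{3/4}<2$, item (1) improves both the constant and the exponents of \eqref{Liu1}. By Jensen's inequality $\mu(f^{5/4})^4\le1+\Var_\mu(f)$, so (2) gives
\[ W_2^2(f\mu,\mu)\le\tfrac85C_P\arsinh^2\sqrt{\Var_\mu(f)}. \]
This improves \eqref{Liu2}, because $\arsinh x\le p\,x^{1/p}$ for $p\ge1$.
\end{remark}

We do not use the heat flow. Instead we bound from below the Wasserstein slope of the functional on the right-hand side, and convert this bound into a transportation inequality. That principle is due to Otto-Villani \cite{OV}, and its Hamilton-Jacobi form to Bobkov-Gentil-Ledoux \cite{BoGL}. See \cite{BB,HM} for general functionals and \cite{FGJ} for a related variational method. Chewi et al.\ \cite{Chewi} applied the principle to $\Var_\mu(f)$ under PI. Our contribution here is the choice of functionals for which it loses nothing, together with the slope estimates.

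The quantities $(2\Ent_\mu(f))^{1-\theta}\Var_\mu(f)^\theta$ and $(\|f\|_p^2-1)/(p-1)$ both join $2\Ent_\mu(f)$ to $\Var_\mu(f)$. So they interpolate between Talagrand's inequality and $\mathrm{W}_2\mathrm{V}$. In each family exactly one member always has the best constant $C_P$.

\begin{proposition}\label{Prop1}
Let $\theta\in[0,1]\setminus\{\frac14\}$ and $p\in(1,\infty)\setminus\{\frac54\}$. Each of the inequalities
\[ W_2^2(f\mu,\mu)\le C_P(2\Ent_\mu(f))^{1-\theta}\Var_\mu(f)^\theta,\qquad W_2^2(f\mu,\mu)\le C_P\frac{\|f\|_p^2-1}{p-1} \]
fails for some $f$ and some $\mu$ on $\R$ with a smooth positive density and $C_P<\infty$.
\end{proposition}

We turn to the second question. Define the one-dimensional constant
\begin{equation}\label{Kstar}
K_*=\sup\frac{W_2^2(fm,m)}{\Var_m(f)},
\end{equation}
where $m$ runs over the probability measures on $\R$ with $C_P(m)\le1$, and $f$ over the nonconstant densities in $L^2(m)$. Let $J_0,J_1$ be the Bessel functions of the first kind, and let $j$ be the first positive zero of $J_0$.

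\begin{theorem}\label{Thm2}
For every $(E,\mu)$ we have $C_V\le K_*C_P$. The factor $K_*$ cannot be lowered, even for smooth positive densities on $\R$. Moreover,
\[ 1.358<K_*\le j^2J_1(j)^2=1.5586\ldots \]
\end{theorem}

\begin{remark}
The theorem identifies the optimal factor as the value of the variational problem \eqref{Kstar}. We have not solved that problem, and the position of $K_*$ between the two bounds remains open.
\end{remark}

The reduction to the line rests on the following statement, which does not involve transportation.

\begin{theorem}\label{Thm3}
Assume $C_P(\mu)\le1$. Let $g,U$ be bounded continuous functions on $E$ with $\mu(g)=0$ and $\mu(U)>0$. Then there exist $\ell\ge0$, a $1$-Lipschitz curve $\gamma:[0,\ell]\to E$ and a probability measure $m$ on $[0,\ell]$ such that
\begin{equation}\label{needle}
C_P(m)\le1,\qquad m(g\circ\gamma)=0,\qquad m(U\circ\gamma)>0.
\end{equation}
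\end{theorem}

Its form is modelled on the localization lemma of Lov\'asz-Simonovits \cite{LS}; see Klartag \cite{Klartag} for manifolds. In those works the one-dimensional measures inherit a convexity or curvature condition. Here they inherit the spectral gap itself, and the curves need not be geodesics.

Section \ref{Crit} contains the slope criterion. Theorem \ref{Thm1} is derived from it in Section \ref{PT1}, and Proposition \ref{Prop1} is proved in Section \ref{Uniq}. Section \ref{Loc} establishes the localization theorem, and Section \ref{App} applies it to prove Theorem \ref{Thm2}.

\bigskip

\section{A slope criterion for transportation inequalities}\label{Crit}

For bounded Lipschitz $h$, put $Q_0h=h$ and
\[ Q_th(x)=\inf_y\Big\{h(y)+\frac{d^2(x,y)}{2t}\Big\},\qquad t>0. \]
We use the following standard facts (see \cite[Chapter 9]{BGL} and \cite[Chapters 5 and 22]{Villani}). The function $(t,x)\mapsto Q_th(x)$ is Lipschitz on $[0,\infty)\times E$, and $\inf h\le Q_th\le h$. The Hamilton-Jacobi equation $\partial_tQ_th=-\frac12|\nabla Q_th|^2$ holds for almost all $(t,x)$, and also at $t=0$ for almost all $x$. Finally, the Kantorovich duality reads
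\begin{equation}\label{dual}
W_2^2(f\mu,\mu)=2\sup_h\{\mu(fQ_1h)-\mu(h)\}.
\end{equation}

Call $\Phi:[0,\infty)\to[0,\infty)$ \emph{admissible} if it is continuous, strictly convex and $C^1$ on $(0,\infty)$, if $\Phi(1)=0$ and $\Phi'(\infty)=\infty$, and if
\[ G_\Phi(x):=\frac12\int_1^x\sqrt u\;\dd\Phi'(u) \]
is finite at $x=0$. For such $\Phi$, the functional $f\mapsto\mu(\Phi(f))$ is weakly lower semicontinuous in $L^1(\mu)$, by convexity and Fatou's lemma.

\begin{lemma}\label{Lem1}
Let $\cF$ be a $[0,\infty]$-valued functional on densities with $\cF(1)=0$. Assume the following.
\begin{enumerate}
\item[(a)] $\cF$ is weakly sequentially lower semicontinuous in $L^1(\mu)$, and $\cF\ge\omega(\Ent_\mu)$ for some increasing bijection $\omega$ of $[0,\infty]$.
\item[(b)] Whenever $0<\cF(f)<\infty$, there is an admissible $\Phi$ with $\mu(\Phi(f))<\infty$ such that, for all bounded densities $g$,
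\begin{equation}\label{tangent}
\limsup_{\varepsilon\downarrow0}\frac{\cF(f+\varepsilon(g-f))-\cF(f)}{\varepsilon}\le\mu(\Phi(g))-\mu(\Phi(f)),
\end{equation}
and such that, if $f$ is bounded,
\begin{equation}\label{slope}
\Var_\mu(G_\Phi(f))\ge\cF(f).
\end{equation}
\end{enumerate}
Then PI with constant $C$ implies $W_2^2(f\mu,\mu)\le C\cF(f)$ for all densities $f$.
\end{lemma}

\begin{proof}
Rescale the metric so that $C=1$. Fix a bounded Lipschitz $h$ and set
\[ M(t)=\sup_f\Big\{\mu(fQ_th)-\frac{\cF(f)}{2t}\Big\},\qquad t>0. \]
By \eqref{dual} it suffices to show $M(1)\le\mu(h)$.

\textbf{Step 1}. Regularity of $M$.

Comparison with $f=1$ shows that the supremum may be restricted to densities with $\cF(f)\le2t(\sup h-\inf h)$. Hence $M$ is locally Lipschitz. By (a) and the Dunford-Pettis theorem, the supremum is attained at some $f_t$. Also by (a), $\Ent_\mu(f_t)\to0$ as $t\to0$, so Pinsker's inequality gives $M(t)\le\mu(f_th)\to\mu(h)$. It remains to prove $M'\le0$ almost everywhere.

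\textbf{Step 2}. The sign of $M'$.

Fix $t$ at which $M$ is differentiable and the Hamilton-Jacobi equation holds $\mu$-almost everywhere. Write $f=f_t$. The function $s\mapsto\mu(fQ_sh)-\cF(f)/(2s)$ lies below $M$ and touches it at $t$. Therefore
\begin{equation}\label{Mprime}
2t^2M'(t)=\cF(f)-t^2\mu(f|\nabla Q_th|^2).
\end{equation}
We may assume $\cF(f)>0$. Take $\Phi$ from (b), and let $\rho:\R\to[0,\infty)$ be the inverse of $\Phi'$, extended by $0$ to the left of $\Phi'(0+)$ if that number is finite. Then $\rho$ is continuous and nondecreasing, $\rho(0)=1$, and
\[ G_\Phi(\rho(r))=\frac12\int_0^r\sqrt{\rho(u)}\,\dd u. \]
By the intermediate value theorem there is $c\in\R$ such that $g=\rho(2t(Q_th-c))$ is a bounded density. The maximality of $f$ and \eqref{tangent} give
\[ \mu\big(2t(Q_th-c)g-\Phi(g)\big)\le\mu\big(2t(Q_th-c)f-\Phi(f)\big). \]
But $g(x)$ is the unique maximizer of $u\mapsto2t(Q_th(x)-c)u-\Phi(u)$ on $[0,\infty)$. So $f=g$ almost everywhere. In particular $f$ is bounded, and $G_\Phi(f)$ is bounded and Lipschitz with $|\nabla G_\Phi(f)|^2=t^2f|\nabla Q_th|^2$. Now PI and \eqref{slope} yield
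\[ t^2\mu(f|\nabla Q_th|^2)\ge\Var_\mu(G_\Phi(f))\ge\cF(f), \]
and $M'(t)\le0$ by \eqref{Mprime}.
\end{proof}

\bigskip

\section{The proof of Theorem \ref{Thm1}}\label{PT1}

\begin{proof}
We treat in turn item (1), items (2) and (3), and the converse.

\textbf{Part 1}. Let $\cF(f)=(2\Ent_\mu(f))^{3/4}\Var_\mu(f)^{1/4}$. Both factors are weakly lower semicontinuous and vanish only at $f=1$, and $\cF\ge\Ent_\mu$. So condition (a) of Lemma \ref{Lem1} holds.

Given $f$ with $0<\cF(f)<\infty$, put $\sigma=2\Ent_\mu(f)/\Var_\mu(f)$, $s=\sigma^{1/4}$ and
\[ \Phi(x)=\frac3{2s}(x\log x-x+1)+\frac{s^3}4(x-1)^2. \]
The arithmetic-geometric mean inequality gives $\cF(g)\le\mu(\Phi(g))$ for all densities $g$, with equality at $g=f$. Hence \eqref{tangent} follows from the convexity of $\Phi$. Moreover
\[ \cF(f)=s^3\Var_\mu(f),\qquad G_\Phi(x)=\frac3{2s}(x^{1/2}-1)+\frac{s^3}6(x^{3/2}-1). \]

To check \eqref{slope}, introduce a probability measure and a function by
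\[ \pi=\frac{(f-1)^2}{\Var_\mu(f)}\,\mu,\qquad w=\frac2{1+\sqrt f}\in(0,2], \]
and set
\[ N:=6s\,\pi\Big(\frac{G_\Phi(f)}{f-1}\Big)=\pi\Big(\frac92w+\sigma\Big(\frac2w-1+\frac w2\Big)\Big). \]
By the Cauchy-Schwarz inequality,
\[ \Var_\mu(G_\Phi(f))\ge\frac{\mu\big((f-1)G_\Phi(f)\big)^2}{\Var_\mu(f)}=\frac{N^2}{36s^2}\Var_\mu(f). \]
So it is enough to prove
\begin{equation}\label{goal}
N\ge6\sigma^{5/8}.
\end{equation}

Let $a=\pi(w)\in(0,2]$ and $v=\Var_\pi(w)$. Since $w\le2$,
\begin{equation}\label{inv}
\pi\Big(\frac1w\Big)=\frac1a+\pi\Big(\frac{(w-a)^2}{a^2w}\Big)\ge\frac1a+\frac v{2a^2}.
\end{equation}
Next, $x\log x-x+1\le\frac23(\sqrt x-1)^2(\sqrt x+2)$. Indeed, both sides vanish together with their derivatives at $1$, and their second derivatives satisfy $x^{-1}\le\frac12(x^{-1/2}+x^{-3/2})$. Integrating this bound at $x=f$ gives
\begin{equation}\label{sig}
\sigma\le\frac{\pi(2w+w^2)}3=\frac{q+v}3,\qquad\text{where } q=a(2+a).
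\end{equation}
Two more uses of the arithmetic-geometric mean inequality give
\[ 6\sigma^{5/8}\le\frac92\sqrt\sigma+\frac32\sigma\le\frac{27a}{4(2+a)}+\Big(\frac{3(2+a)}{4a}+\frac32\Big)\sigma. \]
Combining this with \eqref{inv}, we obtain
\[ N-6\sigma^{5/8}\ge\frac{9a(1+2a)}{4(2+a)}-\frac{\sigma(r-v)}{a^2},\qquad\text{where } r=\frac{a(13a-2-2a^2)}4. \]
If $r\le v$, then \eqref{goal} follows. Suppose $r>v$. Since $q-r=\frac14a(2-a)(5-2a)\ge0$, the bound \eqref{sig} gives $3\sigma(r-v)\le(q+v)(r-v)\le qr$. Consequently
\[ N-6\sigma^{5/8}\ge\frac{9a(1+2a)}{4(2+a)}-\frac{qr}{3a^2}=\frac{(a-1)^2(2a^2-a+8)}{12(2+a)}\ge0. \]
This proves \eqref{goal}, and Lemma \ref{Lem1} gives (1).

\textbf{Part 2}. Write $Z=\mu(f^{5/4})$, and let $\cF(f)=\Theta(Z)$ with $\Theta(z)=\frac85\arcosh^2(z^2)$. Condition (a) holds because $\Theta$ is continuous and increasing, and $Z\ge\exp(\frac14\Ent_\mu(f))$ by Jensen's inequality. For $1<Z<\infty$ take
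\[ \Phi(x)=\Theta'(Z)\Big(x^{5/4}-1-\frac54(x-1)\Big),\qquad G_\Phi(x)=\frac5{24}\Theta'(Z)(x^{3/4}-1). \]
The convexity of $x^{5/4}$ gives \eqref{tangent}. Since $\Theta'(Z)=\frac{32}5\arcosh(Z^2)/\sqrt{Z^2-Z^{-2}}$, condition \eqref{slope} becomes
\begin{equation}\label{moment}
T:=10\,\Var_\mu(f^{3/4})\ge9(Z^2-Z^{-2}).
\end{equation}

Let $b=\mu(f^{3/4})\le1$. The Cauchy-Schwarz inequality gives $b\ge1/Z$ and $\mu(f^{3/2})\ge Z^2$. Thus $T\ge10(Z^2-b^2)$, which proves \eqref{moment} unless $10b^2>Z^2+9Z^{-2}$. In the remaining case $Z<3$ and $b>3/4$. Integrate the identity
\[ 10y^6-36ty^5+45t^2y^4-20t^3y^3+t^6=(y-t)^4(10y^2+4ty+t^2) \]
at $y=f^{1/4}$ to get
\[ T\ge36tZ-45t^2-t^6+20t^3b-10b^2. \]
For $t\ge1$ the right-hand side is increasing in $b\in[0,1]$. If $Z\le1.9$, take $t=1$ and use $b\ge1/Z$:
\[ T-9(Z^2-Z^{-2})\ge Z^{-2}(Z-1)^2(18Z-9Z^2-1)\ge0. \]
If $1.9\le Z\le3$, take $t=6/5$ and use $b\ge3/4$. This gives $T\ge43.2Z-48\ge9Z^2$, where the last inequality holds at both endpoints and hence between them. So \eqref{moment} holds, and (2) follows.

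For (3), put $\tau=\arcosh(Z^2)$, so that $\|f\|_{5/4}^2=\cosh^{4/5}\tau$. We have
\[ (\cosh^{4/5})''=\tfrac45\big(\tfrac45\cosh^{4/5}+\tfrac15\cosh^{-6/5}\big)\ge\tfrac45\cosh^{2/5}\ge\tfrac45. \]
Hence $4(\cosh^{4/5}\tau-1)\ge\frac85\tau^2$, and (2) implies (3).

\textbf{Part 3}. The converse is the usual linearization, as in \cite{OV,Jourdain,Liu}. Let $h$ be bounded and Lipschitz with $\mu(h)=0$, and let $f=1+\varepsilon h$ with $\varepsilon\downarrow0$. Each of the three right-hand sides equals $C\varepsilon^2\mu(h^2)+o(\varepsilon^2)$. On the other hand, \eqref{dual} and the identity $Q_1(th)=tQ_th$ give
\[ W_2^2(f\mu,\mu)\ge2\mu\big(fQ_1(C\varepsilon h)\big)=2C\varepsilon^2\mu(h^2)-C^2\varepsilon^2\mu(|\nabla h|^2)+o(\varepsilon^2). \]
Comparing the two expansions yields $\mu(h^2)\le C\mu(|\nabla h|^2)$.
\end{proof}

\bigskip

\section{Uniqueness of the exponents}\label{Uniq}

We first record a smoothing device, also used in \cite{Jourdain}.

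\begin{remark}\label{smooth}
Let $m$ and $fm$ be probability measures on $\R$, and convolve both with a centered Gaussian law of variance $\delta$. The new reference measure has a smooth positive density. Its Poincar\'e constant is at most $C_P(m)+\delta$, by the decomposition of variance. The integral of any convex function of the relative density does not increase, by Jensen's inequality, and $W_2$ changes by at most $2\sqrt\delta$. Hence a strict counterexample to any of the inequalities considered here survives smoothing for small $\delta$. After a dilation, it also follows that the supremum in \eqref{Kstar} may be restricted to $m$ with smooth positive density.
\end{remark}

\begin{proof}[Proof of Proposition \ref{Prop1}]
Let $m$ be the law of $|X|$, where $X$ is standard Gaussian. Even functions are orthogonal to the first Hermite polynomial, so $C_P(m)=\frac12$. Let $fm$ be the law of $e^\varepsilon|X|$. For small $|\varepsilon|$,
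\begin{gather*}
W_2^2(fm,m)=(e^\varepsilon-1)^2,\qquad \Ent_m(f)=\tfrac12(e^{2\varepsilon}-1)-\varepsilon,\\
m(f^p)=e^{-p\varepsilon}(1-p+pe^{-2\varepsilon})^{-1/2}.
\end{gather*}
Up to errors $O(\varepsilon^4)$, this gives $W_2^2(fm,m)=\varepsilon^2+\varepsilon^3$ and
\[ \frac12\cdot\frac{\|f\|_p^2-1}{p-1}=\varepsilon^2+\frac{4p-2}3\varepsilon^3,\qquad
\frac12(2\Ent_m(f))^{1-\theta}\Var_m(f)^\theta=\varepsilon^2+\frac{2+4\theta}3\varepsilon^3. \]
The last two cubic coefficients equal $1$ only for $p=\frac54$ and $\theta=\frac14$. In every other case a small $\varepsilon$ of suitable sign violates the inequality, and Remark \ref{smooth} applies.
\end{proof}

\bigskip

\section{Localization of the Poincar\'e inequality}\label{Loc}

Call a pair $(\gamma,m)$ satisfying \eqref{needle} a \emph{needle}. Assuming that none exists, we shall construct test functions that contradict PI for $\mu$.

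\begin{proof}[Proof of Theorem \ref{Thm3}]
Suppose there is no needle. Considering $\ell=0$, we see that $U\le0$ on $\{g=0\}$. Replace $U$ by $U-\eta-(1-\chi)\|U\|_\infty$, where $\chi:E\to[0,1]$ is continuous with compact support, and $\eta>0$ and $\mu(1-\chi)$ are small enough to keep the integral positive. Lowering $U$ creates no needle. Now $\{U\ge0\}$ is compact and $g$ does not vanish on it, so
\begin{equation}\label{gap}
|g|\ge\varepsilon_0>0\quad\text{on }\{U\ge0\}.
\end{equation}

For $\lambda\in\R$ put $U_\lambda=U+\lambda g$. A \emph{$\lambda$-descent} consists of a $1$-Lipschitz curve $\gamma:[0,\ell]\to E$ and a continuous function $y:[0,\ell]\to(0,\infty)$, made of finitely many affine pieces with negative slopes, such that
\begin{equation}\label{descent}
y(0)^2<U_\lambda(\gamma(0)),\qquad y^2-y'^2<U_\lambda\circ\gamma\quad\text{on each closed piece}.
\end{equation}
We allow $\ell=0$. The first condition forces $g(\gamma(0))\ne0$, and the sign of this number is called the \emph{sign} of the descent.

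\textbf{Step 1}. Two $\lambda$-descents of opposite signs never end at the same point.

Given a descent and $0\le r\le\ell$, define
\[ \Psi(r)=\exp\int_0^r\frac{y}{|y'|}\,\dd s,\qquad m_r=\frac{\delta_0}{y(0)}+\frac{\Psi}{|y'|}\mathbf 1_{[0,r]}\,\dd s. \]
Then $m_r(y)=\Psi(r)$. For $\varphi\in C^1$ and $s\le r$, the Cauchy-Schwarz inequality gives $(\varphi(s)-\varphi(r))^2\le y(s)\int_s^r\varphi'^2/|y'|$. As in the classical proof of weighted Hardy inequalities, Fubini's theorem then yields
\begin{equation}\label{Hardy}
m_r\big((\varphi-\varphi(r))^2\big)\le\int_0^r\varphi'^2\frac{\Psi}{|y'|}\,\dd s\le m_r(\varphi'^2).
\end{equation}
Since $(y\Psi)'=(y^2-y'^2)\Psi/|y'|$, the conditions \eqref{descent} give
\begin{equation}\label{pos}
m_r(U_\lambda\circ\gamma)>y(0)+\int_0^r(y\Psi)'\,\dd s=y(r)\Psi(r)>0.
\end{equation}
If $m_r(g\circ\gamma)$ vanished, then by \eqref{Hardy} and \eqref{pos} the normalization of $m_r$ would give a needle. So this quantity never vanishes. Being continuous in $r$, it has the sign of the descent for all $r$.

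Now suppose that a positive and a negative descent end at the same point. Join the first curve to the reversal of the second, and place the two measures $m_\ell$ on the two parts of the parameter interval. Multiply them by positive weights, chosen so that the total mass is $1$ and the integral of $g$ is $0$. By \eqref{pos} the integral of $U$ is positive. Adding the two inequalities \eqref{Hardy}, both centered at the junction, shows that the Poincar\'e constant is at most $1$. This is a needle, a contradiction.

\textbf{Step 2}. Construction of test functions.

Let $F_\lambda^\pm(x)$ be the supremum of $y(\ell)$ over all $\lambda$-descents of sign $\pm$ ending at $x$, and let it be $0$ if there is none. By Step 1, the sets $\Omega_\lambda^\pm=\{F_\lambda^\pm>0\}$ are disjoint. Descents of length zero show that
\begin{equation}\label{zero}
U_\lambda\le(F_\lambda^+)^2+(F_\lambda^-)^2.
\end{equation}

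Let $F$ be either of the two functions, and put $B=\|U_\lambda\|_\infty^{1/2}$, so that $F\le B$. Any descent can be prolonged along a minimizing unit-speed geodesic with slope $y'=-(2B+1)$, as long as $y$ stays positive. Hence $F(x')\ge F(x)-(2B+1)d(x,x')$ for all $x,x'$, and $F$ is $(2B+1)$-Lipschitz.

Suppose $F(x)>0$. Then $F(x)^2-U_\lambda(x)\ge0$ by \eqref{zero} and disjointness. Take $k>0$ with $k^2>F(x)^2-U_\lambda(x)$. By continuity, $k^2>F(x)^2-U_\lambda$ on a small ball around $x$. Inside this ball, descents ending at $x$ can be prolonged with slope $-k$. So $F(x')\ge F(x)-k\,d(x,x')$ there, and $|\nabla F(x)|\le k$ if $F$ is differentiable at $x$. We conclude that $|\nabla F|^2\le F^2-U_\lambda$ almost everywhere on $\{F>0\}$.

Since $\nabla F=0$ almost everywhere on $\{F=0\}$, this and \eqref{zero} give
\begin{equation}\label{cert}
0<\mu(U)=\mu(U_\lambda)\le\sum_\pm\mu\big((F_\lambda^\pm)^2-|\nabla F_\lambda^\pm|^2\big).
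\end{equation}

\textbf{Step 3}. A connectedness argument in $\lambda$.

Let $\Lambda^\pm$ be the set of $\lambda$ for which $\Omega_\lambda^\pm$ contains the support of a compactly supported Lipschitz function $\varphi$ with $\mu(|\nabla\varphi|^2)<\mu(\varphi^2)$.

The two sets cover $\R$. Indeed, by \eqref{cert} one of the functions $F=F_\lambda^\pm$ satisfies $\mu(|\nabla F|^2)<\mu(F^2)$. For a fixed $x_0\in E$, so does $(F-\frac1n)_+\min\{1,(n-d(x_0,\cdot))_+\}$ when $n$ is large.

They are disjoint. Otherwise there would be two such functions with disjoint supports, and a nontrivial linear combination with mean zero would violate $C_P(\mu)\le1$.

They are open. Let $x\in\Omega_\lambda^\pm$. A $\lambda$-descent ending at $x$ remains a $\lambda'$-descent of the same sign for $\lambda'$ near $\lambda$, because the inequalities \eqref{descent} are strict on compact sets. The Lipschitz bound of Step 2 is locally uniform in $\lambda'$. So a fixed ball around $x$ lies in $\Omega_{\lambda'}^\pm$ for all $\lambda'$ near $\lambda$. Finitely many such balls cover the support of $\varphi$.

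They are nonempty. If $\lambda>\|U\|_\infty/\varepsilon_0$, then $U_\lambda<0$ on $\{g<0\}$ by \eqref{gap}. So there is no negative descent, and $\lambda\in\Lambda^+$. In the same way $-\lambda\in\Lambda^-$.

These four properties contradict the connectedness of $\R$.
\end{proof}

\bigskip

\section{Application to the quadratic transportation-variance inequality}\label{App}

\begin{proof}[Proof of Theorem \ref{Thm2}]
We prove the upper bound on $K_*$, then the reduction to the line, and last the lower bound.

\textbf{Part 1}. Put $K_0=j^2J_1(j)^2$. Define $\Phi$ by
\[ \Phi(J_0(z)^2)=z^2J_1(z)^2\quad(0\le z\le j),\qquad \Phi(x)=K_0(x-1)^2\quad(x\ge1), \]
and write $G=G_\Phi$. Recall that $J_0'=-J_1$ and $(zJ_1)'=zJ_0$. Recall also that $J_0(z)$ and $J_1(z)/z$ are positive and decreasing on $(0,j)$, with limits $1$ and $\frac12$ at $0$. At $x=J_0(z)^2$ we find
\[ \Phi'(x)=-z^2,\qquad \Phi''(x)=\frac z{J_0(z)J_1(z)},\qquad G(x)=-\int_0^zuJ_0(u)\,\dd u=-zJ_1(z). \]
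So $\Phi$ is admissible, and $G=-\sqrt\Phi$ on $[0,1]$. Moreover $\Phi''$ decreases to $2$ on $(0,1)$. Hence
\[ \frac{\Phi(x)}{(1-x)^2}=\int_0^1(1-u)\Phi''(1-u+ux)\,\dd u \]
decreases from $K_0$ to $1$ on that interval. Since $G'(x)=K_0\sqrt x$ for $x>1$, we obtain
\[ G(x)\ge K_0(x-1)\quad(x\ge0),\qquad G(x)\le x-1\quad(0\le x\le1). \]
For a bounded density $f$ it follows that
\[ 0\le\mu(G(f))=\mu(G(f)-f+1)\le\mu\big((G(f)-f+1)\mathbf 1_{\{f>1\}}\big). \]
Squaring, and using the Cauchy-Schwarz inequality and $2K_0-1\ge K_0$, we get
\begin{align*}
\Var_\mu(G(f))&\ge\mu\big(G(f)^2\mathbf 1_{\{f\le1\}}\big)+\mu\big((2(f-1)G(f)-(f-1)^2)\mathbf 1_{\{f>1\}}\big)\\
&\ge\mu(\Phi(f)).
\end{align*}
Also $\Ent_\mu(f)\le\Var_\mu(f)\le\mu(\Phi(f))\le K_0\Var_\mu(f)$ for every density. Thus Lemma \ref{Lem1} applies to $\cF(f)=\mu(\Phi(f))$ and gives $C_V\le K_0C_P$. Taking $E=\R$ and using Remark \ref{smooth}, we conclude that $K_*\le K_0$.

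\textbf{Part 2}. Rescale the metric so that $C_P(\mu)=1$, and suppose $W_2^2(f\mu,\mu)>K_*\Var_\mu(f)$ for some density $f$. By \eqref{dual} there is a bounded Lipschitz $h$ such that
\[ U:=2fQ_1h-2h-K_*(f-1)^2 \]
has $\mu(U)>0$. This integral is continuous in $f\in L^2(\mu)$, so we may assume that $f$ is bounded and continuous. Apply Theorem \ref{Thm3} with $g=f-1$. Then $\tilde f=f\circ\gamma$ is a density with respect to $m$. Since $\gamma$ is $1$-Lipschitz, $2Q_1h(\gamma(s))-2h(\gamma(t))\le(s-t)^2$ for all $s,t$. Therefore
\[ W_2^2(\tilde fm,m)\ge m\big((2fQ_1h-2h)\circ\gamma\big)>K_*\Var_m(\tilde f), \]
which contradicts \eqref{Kstar}. Hence $C_V\le K_*C_P$. By Remark \ref{smooth}, no smaller factor works for all smooth positive densities on $\R$.

\textbf{Part 3}. On $(0,\infty)$ consider the infinite measure $m_0=\xi(x)\,\dd x$ and the function $y$ given by
\[ \xi(x)=\begin{cases}x^{-1}e^{-x^2/4},&x\le1,\\ e^{-1/4}e^{-x(x-1)/2},&x\ge1,\end{cases}\qquad
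y(x)=\begin{cases}x^2/2,&x\le1,\\ x-\frac12,&x\ge1.\end{cases} \]
Differentiation shows that $\int_x^\infty y\,\dd m_0=\xi(x)y'(x)$. For $x>\varepsilon>0$ we have $(\varphi(x)-\varphi(\varepsilon))^2\le y(x)\int_\varepsilon^x\varphi'^2/y'$. So, as in \eqref{Hardy},
\[ \int_\varepsilon^\infty(\varphi-\varphi(\varepsilon))^2\,\dd m_0\le\int_\varepsilon^\infty\varphi'^2\,\dd m_0. \]
Hence the finite measure $m_\varepsilon=\varepsilon^{-1}\delta_\varepsilon+m_0|_{(\varepsilon,\infty)}$ has Poincar\'e constant at most $1$ after normalization.

Let $f(x)=(1-x^2/2)_+$. Define $f_\varepsilon=f$ on $(\varepsilon,\infty)$ and
\[ f_\varepsilon(\varepsilon)=1+\varepsilon\int_\varepsilon^\infty(1-f)\,\dd m_0=1+O(\varepsilon), \]
so that $f_\varepsilon m_\varepsilon$ and $m_\varepsilon$ have the same mass. From \eqref{Kstar} and the elementary inequality $(x-z)^2\ge\frac{K_*}{1+K_*}x^2-K_*z^2$ we deduce
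\[ \frac{m_\varepsilon(x^2)}{1+K_*}\le m_\varepsilon\big(x^2f_\varepsilon+(f_\varepsilon-1)^2\big). \]
The atom contributes $O(\varepsilon)$ to each side, and $x^2f+(f-1)^2=1-f^2$. Letting $\varepsilon\to0$ gives
\begin{equation}\label{ratio}
1+K_*\ge\frac{m_0(x^2)}{m_0(1-f^2)}=\frac{2e^{1/4}-\frac12+\frac54I_1}{\frac12+I_1-I_2}.
\end{equation}
Here the equality comes from direct integration, with
\[ I_1=\int_1^\infty e^{-x(x-1)/2}\,\dd x=e^{1/8}\int_{1/2}^\infty e^{-z^2/2}\,\dd z=0.87636\ldots \]
and
\begin{align*}
I_2&=\int_1^{\sqrt2}\Big(1-\frac{x^2}2\Big)^2e^{-x(x-1)/2}\,\dd x\\
&\ge\int_1^{\sqrt2}\Big(1-\frac{x^2}2\Big)^2\Big(1-\frac{x(x-1)}2\Big)\dd x=\frac{16\sqrt2}{35}-\frac{1027}{1680}>0.0351.
\end{align*}
In the last fraction of \eqref{ratio}, the numerator exceeds $3.1634$ and the denominator is less than $1.3413$. So $1+K_*>2.358$, as claimed.
\end{proof}

\end{document}
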